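\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\nn}{\mathsf n}
\newcommand{\ee}{\mathsf e}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dt}{{\cdot}}

\title{Ribbon staircase coincidences for skew Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05E05}

\begin{document}

\begin{abstract}
Generalizing an identity of Stembridge, Reiner, Shaw, and van Willigenburg showed that a skew diagram built from a ribbon staircase and a nesting keeps its skew Schur function when the nesting is reversed. Alwaise, Chen, Clifton, Patrias, Prasad, Shinners, and Tsai asked which of these coincidences also hold for skew stable Grothendieck polynomials and for their duals. We answer both questions for every ribbon and every nesting.
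\end{abstract}

\maketitle

\section{Introduction}

A skew diagram $D$ determines a symmetric function $s_D$, its skew Schur function. Different diagrams may determine the same function. Billera, Thomas, and van Willigenburg \cite{BTW} classified these coincidences for ribbons, and Reiner, Shaw, and van Willigenburg \cite{RSW} and McNamara and van Willigenburg \cite{MW} constructed many more. One of the constructions in \cite{RSW} stacks periodic ribbons according to a word called a nesting. Reversing the nesting preserves the skew Schur function. For the zigzag ribbon, this is Stembridge's equality $s_{\delta/\mu}=s_{\delta/\mu^t}$, where $\delta$ is a staircase.

The function $s_D$ has two $K$-theoretic analogues: the stable Grothendieck polynomial $G_D$, which Buch \cite{Buch} described by set-valued tableaux, and the dual stable Grothendieck polynomial $g_D$ of Lam and Pylyavskyy \cite{LP}. Alwaise, Chen, Clifton, Patrias, Prasad, Shinners, and Tsai \cite{ACC} studied coincidences among these. They conjectured that Stembridge's equality holds for both, and they asked for which ribbons and nestings the coincidences of \cite{RSW} hold for $G$ or for $g$. Abney-McPeek, An, and Ng \cite{AAN} proved the conjecture. To our knowledge, only isolated computer calculations were available for other ribbons.

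In this paper, we answer the question completely. Apart from Stembridge's equality, a nontrivial coincidence requires a nesting of a special periodic form, which we call framed, together with an explicit condition on the ribbon. The conditions for $G$ and for $g$ are different.

\begin{remark}
We compare each diagram only with the one given by the reversed nesting. We do not attempt to classify all coincidences among skew diagrams, a problem that is open even for Schur functions \cite{MW}.
\end{remark}

After recalling the necessary background, we introduce ribbon staircases in Section~\ref{sec:stair} and construct the new coincidences in Section~\ref{sec:suff}. In Section~\ref{sec:obs}, we obtain necessary conditions by deforming a generic zero of $s_D$, and in Section~\ref{sec:nest} we translate them into conditions on the ribbon and the nesting. We end with Theorems~\ref{thm:g} and~\ref{thm:G}, which give the two classifications.

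\section{Grothendieck polynomial basics}

A \emph{set-valued tableau} of shape $D$ fills the boxes of $D$ with finite nonempty sets of positive integers so that every choice of one entry per box is semistandard. A \emph{reverse plane partition} fills them with positive integers that weakly increase along rows and columns.

\begin{definition}
Let
\[
G_D=\sum_S\beta^{\deg x^S-|D|}x^S,\qquad g_D=\sum_R\beta^{|D|-\deg x^R}x^R,
\]
summed over set-valued tableaux $S$ and reverse plane partitions $R$ of shape $D$. The exponent of $x_i$ is the number of boxes of $S$, or of columns of $R$, that contain $i$.
\end{definition}

Since $\beta$ only records degree, an equality between diagrams of the same size holds for indeterminate $\beta$ as soon as it holds for one nonzero value. Write $H(z)=\sum_i h_iz^i$. All expansions below are power series in $\beta$.

\begin{theorem}[\cite{Mat} for $G$, \cite{AY} for $g$; see also \cite{Iwao}]\label{thm:JT}
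If $\lambda$ has $n$ rows, then
\begin{align*}
G_{\lambda/\mu}&=\prod_s(1+\beta x_s)^n\,\det\Big([z^{\lambda_i-\mu_j-i+j}]\,(1+\beta/z)^{i-j-1}H\Big)_{i,j=1}^n,\\
g_{\lambda/\mu}&=\det\Big([z^{\lambda_i-\mu_j-i+j}]\,(1-\beta z)^{j-i}H\Big)_{i,j=1}^n.
\end{align*}
\end{theorem}

\begin{lemma}\label{lem:transpose}
If $G_D=G_{D'}$, then $G_{D^t}=G_{(D')^t}$.
\end{lemma}

\begin{proof}
Take $\beta=1$. By \cite[Proposition 9.22]{LP}, $\omega(G_D)$ is the generating function for fillings of $D$ by nonempty multisets with strict rows and weak columns. This is $G_{D^t}$ evaluated at the variables $x_i/(1-x_i)$.
\end{proof}

\section{Ribbon staircases}\label{sec:stair}

\subsection{Nestings and their diagrams}

A connected skew diagram with $N$ diagonals is bounded by two lattice paths from its southwest corner to its northeast corner. We number the steps of each path $0,1,\dots,N$ and write $\nn$ for a north step and $\ee$ for an east step.

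Fix a periodic set $T\subset\ZZ$ with \emph{least} period $m$, and an integer $0<w<m$, such that $0\notin T$ and $w\in T$. Writing $\nn$ for elements of $T$ and $\ee$ for other integers, the positions $0,\dots,m-1$ spell a word
\[
\ee\;W\;\nn\;O,
\]
where $W$ has length $w-1$. The words $W$ and $O$, whose names we borrow from \cite{MW}, may be empty.

\begin{definition}
A nesting $\cN$ is a word, with letters indexed by $1,\dots,k-1$, made of dots, vertical slashes, and properly matched parentheses. Its reverse $\cN^*$ is obtained by reading it backward and interchanging left and right parentheses. Let $I$ consist of $0$ and the positions of left parentheses and slashes, and let $J$ consist of $k$ and the positions of right parentheses and slashes.

Put $N=km+w$. The diagram $D(\cN)$ has north steps $T\cap[0,N]$ on its southeast boundary and north steps
\[
A=\big((T\cap[0,N])\setminus(mJ+w)\big)\cup mI
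\]
on its northwest boundary.
\end{definition}

Throughout, $D=D(\cN)$ and $D'=D(\cN^*)$. Stars mark the data of $\cN^*$ and primes those of $D'$. For instance, $I^*=k-J$ and $J^*=k-I$. If $\cN\ne\cN^*$, then $k\geq3$.

\begin{example}
Let $W=\ee$ and let $O$ be empty. The nestings $|\,\dt$ and $\dt\,|$ give $(8,6,4,2)/(5,1,1)$ and $(8,6,4,2)/(3,3,1)$.
\begin{center}
\ytableausetup{boxsize=.35cm}
\ydiagram{5+3,1+5,1+3,2}\hspace{.6in}\ydiagram{3+5,3+3,1+3,2}
\end{center}
\end{example}

\begin{remark}
These are the pairs of \cite[Theorem 7.30]{RSW}, for the ribbon $\alpha$ with step word $W\nn O\ee W$. The description in \cite{RSW} need not use the least period. However, reversal simply replaces a ribbon of the southeast decomposition lying on diagonals $i,\dots,j$ by one lying on diagonals $N+1-j,\dots,N+1-i$. Hence we lose nothing by taking $m$ least and $w<m$ and rewriting the nesting accordingly. The pairs defined by northwest decompositions are $180^\circ$ rotations of ours, and rotation preserves $G$ and $g$.
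\end{remark}

The $i$th diagonal of $D$ has length $y_i=|A\cap[0,i)|-|T\cap[0,i)|$. We have $y_0=y_{N+1}=0$ and $y'_i=y_{N+1-i}$. Let $E_j$ be the number of parentheses that are open after letter $j$, with $E_0=E_k=0$, and let $\ell_j=|I\cap[0,j]|-|J\cap[0,j)|$. For diagonals of $D$,
\[
y_{jm+i}=\ell_j\quad(1\le i\le w),\qquad y_{jm+i}=1+E_j\quad(w<i\le m).
\]
Note that $\ell_0=1$, that $\ell_j\ge2$ for $j\in I\setminus\{0\}$, and that $\ell_j=1+E_j$ for $j\notin J$.

\begin{definition}
A nesting is framed, with frame $P$, if it has the form
\[
P\,x_1\,P\,x_2\cdots x_{l-1}\,P,
\]
where $P=P^*$ is a possibly empty nesting and each $x_j$ is a dot or a slash.
\end{definition}

\begin{example}
Every nesting without parentheses is framed, with empty frame. The nesting $(\,)\,|\,(\,)\,\dt\,(\,)$ has frame $(\,)$.
\end{example}

\subsection{A periodic determinant}

We treat $G$ and $g$ together. Let $\chi$ be the indicator function of $T$, and define $\nu:\ZZ\to\ZZ$ by $\nu(0)=0$ and $\nu(i+1)=\nu(i)+\chi_i$. We use the following notation.
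\[
\begin{array}{c|ccccc}
 &\epsilon&\theta&f_i&\langle F\rangle_j&d_i\\ \hline
\text{case }G&1&1+\beta/z&z^i\theta^{\nu(i)}&[z^j]\,\theta^{-\nu(j+1)}F&y_i\\
\text{case }g&-1&(1-\beta z)^{-1}&z^i\theta^{\nu(i+1)}&[z^j]\,\theta^{-\nu(j)}F&y_{i+1}
\end{array}
\]
With $\varphi=z^m\theta^{\nu(m)}$, we have $f_0=1$, $f_{i+m}=\varphi f_i$, and $\langle\varphi F\rangle_{j+m}=\langle F\rangle_j$. For every power series $F$ in $z$ and $\beta$,
\begin{equation}\label{eq:dual}
\langle f_i\rangle_j=\delta_{ij},\qquad \langle f_iF\rangle_j=0\quad\text{if }i>j.
\end{equation}
Indeed, when $\epsilon(i-j)>0$ the power of $\theta$ involved is a polynomial in $z^{-\epsilon}$ of degree less than $|i-j|$, and the other cases are immediate.

The \emph{columns} of $D$ will mean the power series $c_i=\theta^{d_i}f_i$ for $i\in A$. Set
\[
\Delta_D(H)=\det\big(\langle Hc_i\rangle_j\big)_{j\in T\cap[0,N],\ i\in A}.
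\]

\begin{lemma}\label{lem:det}
The equality $G_D=G_{D'}$, or $g_D=g_{D'}$, holds if and only if in the corresponding case $\Delta_D(H)=\Delta_{D'}(H)$ for every power series $H$ in $z$ and $\beta$ over every field of characteristic zero.
\end{lemma}

\begin{proof}
The left and right edges of the rows of $D$ are the steps in $A$ and $T\cap[0,N]$. For $i\in A$, we have $|A\cap[0,i)|=\nu(i)+y_i=\nu(i+1)+y_{i+1}-1$. Thus Theorem~\ref{thm:JT} reads $G_D=\prod_s(1+\beta x_s)^n\Delta_D(H)$ and $g_D=\Delta_D(H/\theta)$. Both diagrams have $n$ rows, both determinants are homogeneous of degree $n$ in $H$, and $h_1,h_2,\dots$ are algebraically independent.
\end{proof}

\section{Coincidences for framed nestings}\label{sec:suff}

The proof below eliminates the periodic part of $\Delta_D$. For Schur functions, a similar reduction is made with Sylvester's identity in \cite{MW}.

\begin{theorem}\label{thm:suff}
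Let $\cN$ be framed with frame $P$.
\begin{itemize}
\item[(a)] If $W$ is empty, then $g_D=g_{D'}$.
\item[(b)] Let $W=\nn^q\ee^p$ with $p,q\ge0$. Then $G_D=G_{D'}$ if $O$ begins with $\ee$ and ends with $\nn$. The same holds if $O$ is empty and $P$ is empty or begins with a dot.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ have length $e-1$, so that $k=le$. Put $M=em$, $\Phi=\varphi^e$, and $S=\{j:x_j\text{ is a slash}\}$. The set $A^\circ$ of $i\in A$ with $i\not\equiv0,w\pmod M$ does not depend on $S$. For $i\in A^\circ$, let $\hat c_i$ be the column obtained when $S$ is empty. Then $\hat c_{i+M}=\Phi\hat c_i$, and we use this rule to define $\hat c_i$ beyond $N$.

We first claim that unitriangular column operations turn the columns of $D$ into the $\hat c_i$ for $i\in A^\circ$, together with
\begin{equation}\label{eq:special}
F_1,\quad F_2,\quad \Phi^jF_2\ \ (0<j<l,\ j\notin S),\quad \Phi^jF_1+\gamma\Phi^{j-1}F_2\ \ (j\in S),
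\end{equation}
where $F_1$, $F_2$, and $\gamma\in\{0,\beta\}$ do not depend on $S$.

For (a), take $F_1=\theta^2$, $F_2=z\theta^2$, and $\gamma=0$. The only column that must be changed is $c_0=\theta=F_1-\beta F_2$.

For (b), put $v=z+\beta$, $F_1=1$, and $F_2=\theta f_w$. If $j\notin S$, the columns in positions $jM,\dots,jM+w$ are $\Phi^j$ times $v,\dots,v^q,F_2$. If $j\in S$, they are $\Phi^j$ times $\theta,\theta v,\dots,\theta v^q$. The identity
\begin{equation}\label{eq:hook}
\theta v^i=v^i+\beta\theta v^{i-1}
\end{equation}
turns the latter list into $\theta,v,\dots,v^q$. Next, $\Phi^j\theta=\Phi^jF_1+\beta\Phi^j/z$. If $O$ and $P$ are both empty, then $\Phi/z=F_2$ and we take $\gamma=\beta$. Otherwise, step $jM-1$ is north on both boundaries and $\Phi^j/z=\hat c_{jM-1}$, so we may take $\gamma=0$. This proves the claim.

Now complete the last period by adding the rows of $T$ and the columns $\hat c_i$ with indices strictly between $N$ and $(l+1)M$. The new columns are divisible by $f_{N+1}$. This is clear in (a). In (b), it holds because step $w+1$ of the northwest boundary is east, so that $\hat c_i$ is divisible by $f_{w+1}=z^{p+1}v^{q+1}$ for $w<i<M$. By \eqref{eq:dual}, the enlarged matrix is block triangular. Its new diagonal block does not depend on $S$, and its determinant is nonzero because it is a skew Schur function at $\beta=0$.

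Let $R$ be the ring of polynomials in $t$ modulo $t^{l+1}$ over the field generated by the entries. Grouping rows by their residue modulo $M$, we regard columns of the matrix as elements of $R^{\nu(M)}$, with $\Phi$ acting as $t$. The $\hat c_i$ span the image of an $R$-linear map $R^{\nu(M)-1}\to R^{\nu(M)}$. This map is injective since the determinant is nonzero. It is therefore injective modulo $t$, and its cokernel is isomorphic to $R$.

Up to sign and a factor independent of $S$, then, $\Delta_D$ is the determinant of the images of \eqref{eq:special} in $R$. We show that this is unchanged by $S\mapsto l-S$, up to sign, for arbitrary $F_1,F_2\in R$. As this is a polynomial identity, we may assume that $F_2$ is a unit. Divide by it and delete the columns that become powers of $t$, with their rows. What remains is the minor with rows $S\cup\{l\}$ and columns $\{0\}\cup S$ of the Toeplitz matrix of $F_1/F_2+\gamma t^{-1}$. Transposing about the antidiagonal gives the minor for $l-S$. Thus $\Delta_D=\pm\Delta_{D'}$, and setting $\beta=0$ shows that the sign is positive.
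\end{proof}

\section{An obstruction to coincidences}\label{sec:obs}

\subsection{Two series attached to the ribbon}

Let $\chi'_i=\chi_{w-i}$. There are unique polynomials $r_i$ and $r'_i$ in $h_1,h_2,\dots$ such that $H=\pi^+/\pi=\sigma/\sigma^-$, where
\begin{align*}
\pi&=1-\sum_{i>0}\chi_ir_iz^i,&\pi^+&=1+\sum_{i>0}(1-\chi_i)r_iz^i,\\
\sigma^-&=1-\sum_{i>0}\chi'_ir'_iz^i,&\sigma&=1+\sum_{i>0}(1-\chi'_i)r'_iz^i.
\end{align*}
Since $r_i-h_i$ is a polynomial in $h_1,\dots,h_{i-1}$, we may use the $r_i$ as independent variables. Comparing coefficients in $\pi\sigma=\pi^+\sigma^-$ gives
\begin{equation}\label{eq:rec}
r'_n=r_n+\sum_{i+j=n,\ i,j>0}(\chi_i-\chi'_j)\,r_ir'_j.
\end{equation}
In particular, $r'_n=r_n$ when $n\equiv w$. Congruences of indices are modulo $m$ from now on. We write $\pi_i$ and $\sigma_i$ for the coefficients of $\pi$ and $\sigma$, and $\bar\pi_i$ and $\bar\sigma_i$ for their values at $r_{w+m}=r_{w+2m}=\cdots=0$.

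The next lemma is where we need $m$ to be the least period. As in \cite{BTW}, we detect a period by examining monomials with few factors.

\begin{lemma}\label{lem:indep}
Suppose $\sum_{x=1}^{n-1}C_x\bar\pi_x\bar\sigma_{n-x}=0$, where the $C_x$ are scalars in a field of characteristic zero and $C_x=0$ whenever $\bar\pi_x\bar\sigma_{n-x}=0$. Then $C_x=0$ whenever $\max(x,n-x)>m+w$.
\end{lemma}

\begin{proof}
Put $\tau_i=\chi_i-\chi'_i$, so that $\tau_{w-i}=-\tau_i$, $\tau_0=-1$, and $\tau_w=1$. By \eqref{eq:rec}, the quadratic part of $r'_n$ is $\sum_{i+j=n}\tau_ir_ir_j$. The quadratic part of our relation says that $C_x=-C_{n-x}$. Hence $C_x\ne0$ implies $\tau_x=1$.

Suppose $C_x\ne0$ and $x'=n-x>m+w$. Then $x'\not\equiv w$, so $\gamma=\gcd(x'-w,m)$ is less than $m$. Also $x'\ge m+\gamma$.

Let $1\le i\le m$ and $j=x'-i$. We claim that $\tau_i+\tau_j\ge0$. This is clear if $\tau_i$ or $\tau_j$ is $1$. Otherwise $i,j\not\equiv w$ and $C_i=C_j=0$, so the coefficient of $r_xr_ir_j$ in the relation is a nonzero multiple of $\tau_i+\tau_j$. Thus $\tau_i\ge\tau_{i+w-x'}$ for every residue $i$, and it follows that $\tau$ has period $\gamma$.

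Put $\delta_i=\chi_{i+\gamma}-\chi_i$, which vanishes when $\tau_i\neq0$. Let $0<i<m$ with $\tau_i=0$, and let $j=x'-\gamma-i>0$. Then $\tau_j=0$ and $\tau_\gamma=-1$, so $r_xr_ir_jr_\gamma$ can come only from the term indexed by $x$. By \eqref{eq:rec}, its coefficient is a nonzero multiple of
\[
(\chi'_{j+\gamma}-\chi_i)+(\chi'_{i+\gamma}-\chi_j)=\delta_i+\delta_j=\delta_i-\delta_{i+w-x'}.
\]
Therefore $\delta$ also has period $\gamma$, and $(m/\gamma)\delta_i=\chi_{i+m}-\chi_i=0$. So $T$ has period $\gamma$, a contradiction.
\end{proof}

\subsection{Two series attached to the nesting}

\begin{definition}
A pair $(a,b)$ of series in $t$ fits $\cN$ if $a_j=0$ for $j\in[0,k]\setminus I$ and $b_j=0$ for $j\in J$.
\end{definition}

Let $\FF=\mathbb Q(\kappa_1,\dots,\kappa_{k-1})$ and $\kappa=1+\kappa_1t+\dots+\kappa_kt^k$. In $\det(\kappa_{j-i})_{j\in J,i\in I}$, the cofactor of $\kappa_k$ is up to sign a Jacobi--Trudi determinant of a skew diagram, so it is nonzero. Choose $\kappa_k\in\FF$ to make the determinant vanish. Reversing $\cN$ transposes this matrix about its antidiagonal. Hence there are unique pairs $(a,b)$ fitting $\cN$ and $(a^*,b^*)$ fitting $\cN^*$, of degree at most $k$ and with constant terms $1$, such that
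\[
b\equiv\kappa a,\qquad b^*\equiv\kappa a^*\pmod{t^{k+1}}.
\]
Every fitting solution of either congruence is a scalar multiple of the given one. Let $\rho$ be $a^*/a=b^*/b$, truncated after $t^k$.

The $k-1$ coefficients $a_j$ ($0<j\in I$) and $b_j$ ($0<j<k$, $j\notin J$) generate $\FF$, so they are algebraically independent. We call them the \emph{coordinates}. The corresponding coefficients of $(a^*,b^*)$ are likewise independent.

\subsection{Deforming a zero of $s_D$}

Specialize $r_{w+jm}=\eta\kappa_j$ for $j\ge0$, where $\eta=r_w$ and $\kappa_j=0$ for $j>k$. Then $H$ has coefficients in $\FF[\eta,\ r_i:i\not\equiv w]$. Let $\KK$ be the fraction field of this ring. Let $u$ and $u'$ be $a(z^m)\pi$ and $a^*(z^m)\pi$, truncated after $z^N$. Their exponents lie in $A$ and $A'$, respectively, and $Hu$ has no exponent in $T\cap[0,N]$. Define
\[
\xi(F)=[z^N]\,a(z^m)\,\sigma F.
\]

\begin{proposition}\label{prop:obs}
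Suppose $\Delta_D=\Delta_{D'}$. Let $U$ and $U'$ be $\KK[\beta]$-linear combinations of the columns of $D$ and of $D'$, with $U\equiv u\pmod\beta$. If $R\in\KK[\beta,t]$ and $\zeta\in\KK[z]$ satisfy
\[
R(\varphi)U-U'\equiv\beta^s\zeta\pmod{\beta^{s+1},\,f_{N+1}},
\]
then $\xi(\zeta)=0$.
\end{proposition}

\begin{proof}
Since $\sigma=\sigma^-H$, the functional $\xi$ is a combination of the functionals $F\mapsto[z^j]HF$ with $j\in T\cap[0,N]$. Since $(a,b)$ fits $\cN$, it kills $z^i$ for $i\in A'$.

Up to a scalar, $\xi$ is the only such combination. To see this, suppose that $F$ has exponents in $A'$ and $HF$ has none in $T\cap[0,N]$. Let $F_0(z^m)$ be the part of $F$ with exponents divisible by $m$. Modulo $z^{N+1}$, the series $F-F_0(z^m)\pi$ has all its exponents in $T$, while its product with $H$ has none, so it is zero. Then $(F_0,\kappa F_0)$ fits $\cN^*$, and $F$ is a multiple of $u'$. Thus the Jacobi--Trudi matrix of $D'$ has corank one.

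Now put $\widetilde H=U^{-1}\sum_{i\le N}([z^i]Hu)f_i$, which is congruent to $H$ modulo $\beta$ and $z^{N+1}$. Both $\widetilde HU$ and $\widetilde HR(\varphi)U$ are combinations of the $f_i$ with $i\notin T$. In particular $\Delta_D(\widetilde H)=0$, so $\Delta_{D'}(\widetilde H)=0$. Choose $\lambda_j\in\KK[[\beta]]$, not all divisible by $\beta$, such that $\Xi(F)=\sum_{j\in T\cap[0,N]}\lambda_j\langle\widetilde HF\rangle_j$ kills the columns of $D'$. By \eqref{eq:dual}, $\Xi$ also kills $R(\varphi)U$ and all multiples of $f_{N+1}$. Modulo $\beta$, it is a nonzero multiple of $\xi$.
\end{proof}

For a sequence $Y$ and series $F$ and $\psi$, let $Y\circ F$ be the series with coefficients $Y_jF_j$, and let $[Y,\psi]F=Y\circ(\psi F)-\psi\,(Y\circ F)$. Write $d^x$ for the sequence $(d_{x+jm})_{j\ge0}$. Call a positive integer \emph{ordinary} if it is not congruent to $0$ or $w$. When $x+x'=N+\epsilon-lm$, define
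\[
Z(x,x')=
\begin{cases}
[t^l]\big(a^*\,(d^x\circ a)-a\,(d'^{\,x}\circ a^*)\big)&\text{if }x\ne w,\\
[t^l]\big(a^*\,(d^w\circ b)-a\,(d'^{\,w}\circ b^*)\big)&\text{if }x=w.
\end{cases}
\]

\begin{proposition}\label{prop:first}
Suppose $\Delta_D=\Delta_{D'}$. Let $x$ be $0$, $w$, or ordinary, let $x'$ be ordinary, and let $x+x'=N+\epsilon-lm$ with $0\le l\le k-2$. If $\pi_x\sigma_{x'}\ne0$ or $\sigma_x\pi_{x'}\ne0$, then $Z(x,x')=0$.
\end{proposition}

\begin{proof}
We have $c_i\equiv f_i+\beta d_if_{i-\epsilon}\pmod{\beta^2}$. Apply Proposition~\ref{prop:obs} with $U=\sum u_ic_i$, $U'=\sum u'_ic'_i$, and $R=\rho$ to get
\[
[z^{N+\epsilon}]\ \sigma\big(a^*(z^m)\,(d\circ u)-a(z^m)\,(d'\circ u')\big)=0.
\]
Since $d'_i=d_{N+\epsilon-i}$, the product $\pi_x\sigma_{x'}$ occurs here with the antisymmetric coefficient
\begin{equation}\label{eq:anti}
\sum_{s=0}^l(d_{x+sm}-d_{x'+sm})\,a_sa^*_{l-s}.
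\end{equation}
Use $\pi_{w+jm}=\kappa_j\pi_w$, $\sigma_{w+jm}=\kappa_j\sigma_w$, and $\pi_{jm}=\sigma_{jm}=0$ for $j>0$ to remove all indices other than $0$, $w$, and ordinary ones. For ordinary $x'$, the coefficients of $\pi_x\sigma_{x'}$ and $\pi_{x'}\sigma_x$ are now $Z(x,x')$ and $-Z(x,x')$.

Give $r_i$ degree $i$, $\eta$ degree $w$, and $\FF$ degree $0$. Then $\pi_x\sigma_{x'}$ has degree at most $x+x'$, and its part of that degree is $\bar\pi_x\bar\sigma_{x'}$. Put $n=N+\epsilon-lm\ge2m+w-1$. By induction on $l$, the terms with $x+x'>n$ vanish, so those with $x+x'=n$ give a relation among the $\bar\pi_x\bar\sigma_{x'}$.

If $n$ is ordinary, then $r_n$ occurs in this relation with coefficient $(1-\chi'_n+\chi_n)Z(0,n)$, which disposes of the index $0$. Lemma~\ref{lem:indep} handles every remaining pair with $\max(x,x')>m+w$. In any other pair, both indices lie strictly between $m$ and $m+w$. Then $d_{x+sm}=d_{x'+sm}$, and \eqref{eq:anti} is zero.
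\end{proof}

\section{Conditions on the ribbon and the nesting}\label{sec:nest}

In this section, $\cN\ne\cN^*$ and all series in $t$ are taken modulo $t^{k-1}$.

\subsection{The ribbon}

\begin{proposition}\label{prop:ribbon}
Suppose $\Delta_D=\Delta_{D'}$. In case $g$, the word $W$ is empty. In case $G$, we have $W=\nn^q\ee^p$, and $O$ is empty or begins with $\ee$ and ends with $\nn$. In either case, unless $W$ and $O$ are both empty,
\begin{equation}\label{eq:depth}
\rho\,(E\circ b)=E^*\circ(\rho b).
\end{equation}
\end{proposition}

\begin{proof}
The sets $I$ and $I^*$ are distinct subsets of $[0,k-1]$ of equal size, so they first differ at some $j\le k-2$. We apply Proposition~\ref{prop:first} in three ways.

First take $x=0$. This is allowed in case $G$ if $O$ begins with $\nn$ or ends with $\ee$, and in case $g$ if $W$ begins with $\ee$ or ends with $\nn$. It gives $(d^0\circ a)/a=(d'^{\,0}\circ a^*)/a^*$. Since $d^0_i\ne d^0_0$ for $0<i\in I$, the coefficients of the left side through $t^j$ generate the field $\mathbb Q(a_1,\dots,a_j)$, of transcendence degree $|I\cap[1,j]|$. The right side gives $|I^*\cap[1,j]|$, a contradiction.

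Next, call a factor $\ee\nn$ in case $G$, or $\nn\ee$ in case $g$, a \emph{corner}. If $W$ or $O$ has a corner, let $x$ run through the residue class of its letter $\nn$. Put $Y=\ell$ for a corner of $W$ and $Y=1+E$ for a corner of $O$. The equations with $l=0$ say that $Y=Y^*$. Regard $Y$ as a diagonal matrix and series as lower triangular Toeplitz matrices. The other equations say that $a^*Ya-aYa^*=a(\rho Y-Y\rho)a$ vanishes on its first $k-2$ subdiagonals. Hence so does $\rho Y-Y\rho$.

For a corner of $O$, this gives \eqref{eq:depth}. For a corner of $W$, let $s\le j$ be the order of $\rho-1$. We get $\ell_s=\ell^*_s=\ell_0=1$. Then $a_s=a^*_s=0$, so $\rho_s=0$, a contradiction.

These contradictions prove the assertions about $W$ and $O$. Finally, taking $x=w$ gives \eqref{eq:depth}, because $d^w_i=1+E_i$ whenever $b_i\neq0$. This choice is allowed in case $G$ if $W$ begins with $\nn$ or ends with $\ee$, and in case $g$ if $O$ begins with $\ee$ or ends with $\nn$. In every remaining situation where $W$ or $O$ is nonempty, $O$ has a corner.
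\end{proof}

\subsection{The nesting}

The \emph{pattern} of $\cN$ is the word indexed by $[0,k]$ that records its parentheses and is blank elsewhere. An \emph{opener} is the position of a left parenthesis. We use two elementary facts about a word indexed by $[0,k]$ with equal end letters. If $s$ and $k-s$ are both periods, then the word is invariant under rotation by $s$ modulo $k$. If $e$ is the least positive such rotation, then $e$ divides $k$ and every period $s\le k-e$.

\begin{lemma}\label{lem:period}
Suppose $\cN$ and $\cN^*$ have the same pattern. Let $\bar a$, $\bar b$, and $F$ be series over a field of characteristic zero with constant term $1$, and let $\psi$ have order $n$, where $0<n\le k-2$.
\begin{itemize}
\item[(a)] Either $(\psi\bar a,\psi\bar b)$ fails to fit $\cN^*$ in degree $n$, or $[E,\psi]\bar b$ is nonzero in degree $n$.
\item[(b)] Suppose that letter $n$ is not a parenthesis and $[E,\psi]\bar b=0$. Suppose also that for each opener $i$ there is a series $\psi^{(i)}$ with no constant term such that
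\[
\psi^{(i)}(\bar a,\bar b)+\psi Ft^i(1,1)\ \text{ fits }\cN^*,\qquad [E,\psi^{(i)}]\bar b+[E,\psi](Ft^i)=0.
\]
Then $n$ is a period of the pattern.
\end{itemize}
\end{lemma}

\begin{proof}
The first alternative in (a) holds unless $n$ is an opener, and then $E_n\ne0$ gives the second.

In (b), the lowest term of $[E,\psi]\bar b$ shows that $E_n=0$. Let $i\le k-2-n$ be an opener. By (a), $\psi^{(i)}$ has order at least $n+i$. If $n+i$ were not an opener, the first condition would give $\psi^{(i)}_{n+i}=-\psi_n$, and the second would then give $E_i\psi_n=0$, which is false.

The intervals $(0,k-n)$ and $(n,k)$ are mirror images, and each has balanced parentheses. So they contain equally many openers, and $i\mapsto i+n$ is a bijection between their openers. By mirror symmetry it also matches their right parentheses.
\end{proof}

\begin{proposition}\label{prop:framed}
If \eqref{eq:depth} holds, then $\cN$ is framed.
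\end{proposition}

\begin{proof}
We may assume that $\cN$ has parentheses. Equation \eqref{eq:depth} and the condition that $\rho(a,b)$ fit $\cN^*$ determine $\rho_1,\dots,\rho_{k-2}$ recursively: use the former at the openers of $\cN^*$ and the latter elsewhere. Thus $\rho_n$ is a polynomial in the coordinates, homogeneous of degree $n$ when $a_j$ and $b_j$ have degree $j$. We may therefore specialize the coordinates in any $\mathbb Q$-algebra, and $\rho$ remains the unique solution of these two conditions with constant term $1$.

Let $X_1^2=X_2^2=0$. Write $\mathbf v_j=(1,0)$ if letter $j$ of $\cN$ is a slash and $\mathbf v_j=(0,1)$ if it is a dot.

\emph{The patterns agree.} For an opener $i$ of $\cN$, take $a=b=1+X_2t^i$. If $i$ were not an opener of $\cN^*$, then $\rho_i=-X_2$, and \eqref{eq:depth} would give $E_i=0$. So $\cN$ and $\cN^*$ have the same openers, and hence the same pattern. Let $S=k-S$ be the nonempty set of positions where their letters differ.

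\emph{The pattern is periodic.} Let $s\in S$ with $s\le k-2$, and take
\[
(a,b)=(1,1)+X_1t^s\mathbf v_s+X_2t^i(1,1).
\]
Then $\rho=1-X_1t^s+X_1X_2\psi^{(i)}$, and Lemma~\ref{lem:period}(b) with $\psi=-t^s$ shows that $s$ is a period of the pattern. Hence $1\notin S$, so $k-1\notin S$, and every element of $S$ is a period. If $e_0$ is the least positive rotation preserving the pattern, then $S\subset e_0\ZZ$. Note that $e_0\ge3$ and that $E$ has period $e_0$.

For a multiple $e$ of $e_0$ dividing $k$, let $\rho^{[e]}$ be obtained from $\rho$ by setting to zero the coordinates with index not divisible by $e$. Let $S_e\subset e\ZZ$ be its set of exponents. Call $e$ \emph{admissible} if $S\subset e\ZZ$ and letters $j$ and $j+s$ of $\cN$ agree whenever $e\nmid j$, $s\in S_e$, and $j+s\le k-e$. In this case $S\subset S_e$ and $k\geq3e$.

\emph{The number $e_0$ is admissible.} Otherwise, choose $j$ and a least $s$ violating the condition, and put $n=j+s$. Letters $j$ and $n$ are not parentheses. Start from the pair defining $\rho^{[e_0]}$, let $(\bar a,\bar b)$ be its product with $\rho^{[e_0]}$, and add $X_1t^j\mathbf v_j+X_2t^i(1,1)$ to the starting pair. Since the pattern has period $e_0$, the solution is unchanged when $X_1=0$. It therefore has the form
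\[
\rho^{[e_0]}\big(1+X_1\psi+X_1X_2\psi^{(i)}\big).
\]
The coefficient of $X_1$ says that $\psi(\bar a,\bar b)+\rho^{[e_0]}t^j\mathbf v_j$ fits $\cN^*$ and $[E,\psi]\bar b=0$. By Lemma~\ref{lem:period}(a), $\psi$ has order exactly $n$. The coefficient of $X_1X_2$ gives the remaining hypotheses of part (b), with $F=\rho^{[e_0]}$. So $n\le k-e_0$ is a period of the pattern, contradicting $e_0\nmid n$.

\emph{The largest admissible $e$ gives a frame.} Let $\cN_e$ be the word on $[0,k]$ obtained from $\cN$ by placing a new symbol at each multiple of $e$. It is its own reverse. Every $s\in S_e$ with $s\le k-2e$ is a period of $\cN_e$, since either the pair $(j,j+s)$ or its mirror image lies in $[0,k-e]$. Let $e'$ be the least positive rotation preserving $\cN_e$. If $e'=e$, the first $e-1$ letters form a frame.

Suppose instead that $e'\ge2e$. Then $e\notin S$, so each $s\in S$ and its complement $k-s$ are periods of $\cN_e$, and $S\subset e'\ZZ$. Every $s\in S_e$ with $s\le k-e'$ is also divisible by $e'$. Thus $\rho^{[e]}$ is a series in $t^{e'}$ through degree $k-e'$. In that range, the fitting conditions at multiples of $e'$ show that it equals $\rho^{[e']}$, so it does not involve the coordinate at any $j\in e\ZZ\setminus e'\ZZ$.

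For such a $j$ and for $s\in S_{e'}$ with $j+s\le k-e'$, that coordinate therefore occurs in degree $j+s$ of $\rho^{[e]}(a,b)$, in the component $\mathbf v_j$. Hence letters $j$ and $j+s$ agree. For $e\nmid j$ they agree by the definition of $e'$. So $e'$ is admissible, a contradiction.
\end{proof}

\section{Coincidence results for $g$ and $G$}

The conditions above come from the coefficient of $\beta$. They already determine the answer for $g$.

\begin{theorem}\label{thm:g}
Let $\cN\ne\cN^*$. Then $g_{D(\cN)}=g_{D(\cN^*)}$ if and only if $W$ is empty and either $O$ is empty or $\cN$ is framed.
\end{theorem}

\begin{proof}
If $W$ and $O$ are empty, the diagrams are $\delta/\mu$ and $\delta/\mu^t$ for a staircase $\delta$, and both $g$ and $G$ agree on these by \cite{AAN}. The rest follows from Theorem~\ref{thm:suff}, Lemma~\ref{lem:det}, and Propositions~\ref{prop:ribbon} and~\ref{prop:framed}.
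\end{proof}

For $G$, one further family must be excluded, and we use the coefficient of $\beta^2$.

\begin{lemma}\label{lem:second}
Let $O$ be empty and let $W=\nn^q\ee^p$ be nonempty. Suppose $\cN\ne\cN^*$ has a frame $P$ that contains parentheses and does not begin with a dot. Then $G_D\ne G_{D'}$.
\end{lemma}

\begin{proof}
Suppose $G_D=G_{D'}$. Transposition interchanges $p$ with $q$ and $\cN$ with $\cN^*$, so by Lemma~\ref{lem:transpose} we may assume $p\ge1$. Let $P$ have length $e-1$. On each nonzero residue class modulo $e$, the letters of $\cN$ and $\cN^*$ are all the same. By uniqueness, $\rho$ is therefore the series in $t^e$ belonging to the nesting $x_1\cdots x_{l-1}$, and it involves only coordinates with index divisible by $e$. It commutes with $Y=1+E$ and with every polynomial in $Y$.

Write $\tilde F=(F-F_0)/t$, and put $\Gamma=\rho\,(Y\circ\tilde a)-Y\circ\tilde a^*$. Since $Y_j=1$ for $j\equiv-1\pmod e$, we have $\Gamma\equiv-\tilde\rho\pmod{t^k}$. We claim that there is $\psi\in t\FF[t]$ such that
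\begin{equation}\label{eq:psi}
(\psi a^*,\ \psi b^*-\Gamma)\quad\text{fits }\cN^*.
\end{equation}
These are $k+1$ linear equations in $\psi_1,\dots,\psi_k$, of rank $k$ by the uniqueness of $(a^*,b^*)$. The functional $(F,F')\mapsto[t^k](bF-aF')$ kills every fitting pair and every multiple of $(a^*,b^*)$, so the only obstruction is
\[
[t^k]\,a\Gamma=\sum_{j<k}Y_j(a_{j+1}a^*_{k-j}-a^*_{j+1}a_{k-j}).
\]
This vanishes because $Y_j=Y_{k-1-j}$.

We apply Proposition~\ref{prop:obs} with $s=2$ and $R=\rho\,(1+\beta\psi/\eta)$. Here $w=m-1$ and $f_{N+1}=\varphi^{k+1}$, so we may write $t$ for $\varphi$ and work modulo $t^{k+1}$ and $\beta^3$. We have
\[
\theta^yf_i\equiv f_i+\beta yf_{i-1}+\beta^2\Big(\tbinom y2+y\chi_{i-1}\Big)f_{i-2}.
\]
Thus if $(F,F')$ fits $\cN$, the combination $\sum_jF_jc_{jm}+\sum_jF'_jc_{jm+w}$ equals
\begin{multline*}
V(F,F')=Ff_0+(F'+\beta Y\circ\tilde F)f_w\\
+\Big(\beta Y\circ F'+\beta^2\tbinom{Y+1}2\circ\tilde F\Big)f_{w-1}+\beta^2\Big(\tbinom Y2\circ F'\Big)f_{w-2}.
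\end{multline*}
The same formula holds for $\cN^*$. Consider
\[
R\,V(a,-\eta b)-V\big(a^*+\beta\psi a^*/\eta,\ -\eta b^*-\beta(\psi b^*-\Gamma)\big),
\]
where the second term is a combination of columns of $D'$ by \eqref{eq:psi}. The terms of order $1$ and $\beta$ cancel, as do the first and last summands of $V$. The coefficient of $\beta^2f_w$ lies in $\eta^{-1}\FF[t]$. The coefficient $L$ of $\beta^2f_{w-1}$ lies in $\FF[t]$, and modulo $t^k$,
\[
L\equiv[E,\psi]b^*+\tbinom Y2\circ\tilde\rho=[E,\psi]b^*.
\]

To obtain $U$, add $\sum u_i\hat c_i$ to $V(a,-\eta b)$, where $i\le N$ runs over the classes $1,\dots,q$ and the $\hat c_i$ are as in the proof of Theorem~\ref{thm:suff}. By \eqref{eq:hook}, these $\hat c_i$ are combinations of the columns of either diagram. Multiplying the sum by $\rho$ gives another combination of the $\hat c_i$. Of those with $i>N$, only $\hat c_{N+2}$ can survive, and it is a multiple of $\beta^2f_N$. Multiplying further by $\beta\psi/\eta$ gives such a combination up to terms of order $\beta^2$ in the classes $0,\dots,q-1$, and $\xi$ kills all these classes except $0$. So the added sum contributes to $\xi(\zeta)$ an $\FF$-linear combination of the $\pi_x$ with $x\equiv1$.

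Altogether, Proposition~\ref{prop:obs} gives
\[
\sum_{j=0}^k\big([t^{k-j}]\,aL\big)\sigma_{jm+1}+\sum_jC_j\pi_{jm+1}\in\eta^{-1}\FF
\]
for some $C_j\in\FF$. For $j\ge2$, the polynomial $\bar\sigma_{jm+1}$ is nonzero since $p\ge1$. It is not a scalar multiple of $\bar\pi_{jm+1}$, as we see by multiplying by $\bar\pi_w=-\bar\sigma_w$ and using Lemma~\ref{lem:indep}. Comparing degrees from the top down, we conclude that $[E,\psi]b^*\equiv0\pmod{t^{k-1}}$.

Let $n+1$ be the order of $\rho-1$. It is a multiple of $e$ and is at most $k-e$. Letter $n$ is the last letter of $P$, so it is a right parenthesis or a slash. By \eqref{eq:psi} and Lemma~\ref{lem:period}(a), $\psi$ has order exactly $n$. Since $\psi a^*$ then has a term of degree $n$, letter $n$ is a slash.

For each opener $i$, apply $\partial/\partial a_i+\partial/\partial b_i$ to \eqref{eq:psi} and to $[E,\psi]b^*\equiv0$. This derivation kills $\rho$, so we obtain the hypotheses of Lemma~\ref{lem:period}(b) with $F=\rho$. Hence $n$ is a period of the pattern. The least rotation $e_0\ge3$ of the pattern then divides both $n$ and $n+1$, a contradiction.
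\end{proof}

\begin{theorem}\label{thm:G}
Let $\cN\ne\cN^*$. Then $G_{D(\cN)}=G_{D(\cN^*)}$ if and only if $W=\nn^q\ee^p$ for some $p,q\ge0$ and one of the following holds.
\begin{itemize}
\item[(a)] Both $W$ and $O$ are empty.
\item[(b)] The word $O$ begins with $\ee$ and ends with $\nn$, and $\cN$ is framed.
\item[(c)] The word $O$ is empty, and $\cN$ has a frame that is empty or begins with a dot.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency follows from \cite{AAN} and Theorem~\ref{thm:suff}. Conversely, suppose $G_D=G_{D'}$ and (a) fails. Propositions~\ref{prop:ribbon} and~\ref{prop:framed} give the form of $W$, show that $\cN$ is framed, and show that (b) holds unless $O$ is empty. Let $O$ be empty. If $\cN$ has no parentheses, it has the empty frame. Otherwise its frame begins with a dot by Lemma~\ref{lem:second}.
\end{proof}

\begin{example}
The nestings $|\,\dt$ and $\dt\,|$ give the pairs below, where $\emptyset$ is the empty word.
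\[
\begin{array}{cc|ccc|c}
W&O&\lambda&\mu\text{ for }D&\mu\text{ for }D'&\text{equal}\\ \hline
\ee&\emptyset&(8,6,4,2)&(5,1,1)&(3,3,1)&G\text{ only}\\
\emptyset&\ee&(7,5,3,1)&(4,1)&(3,2)&g\text{ only}\\
\emptyset&\ee\ee\nn&(10,9,7,6,4,3,1)&(8,6,5,2,2)&(8,5,5,3,2)&\text{both}
\end{array}
\]
For the ribbon in the first row, the nesting $P\,|\,P\,\dt\,P$ and its reverse have the same $G$ when $P=\dt\,(\,)\,\dt$, but not when $P=(\,)$.
\end{example}

\end{document}
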